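\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sg}{\bar{\mathfrak{g}}}
\newcommand{\sh}{\bar{\mathfrak{h}}}
\newcommand{\ag}{\mathfrak{g}}
\newcommand{\gen}{\mathfrak{v}}
\newcommand{\Wg}{\mathscr{W}^k(\sg,f)}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\BRST}{H^{\mathrm{BRST}}}
\newcommand{\HL}{H^{\mathrm{Lie}}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\wJ}{\widehat{J}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\isomap}{\xrightarrow{\sim}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Ind}{Ind}
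\DeclareMathOperator{\Coind}{Coind}

\newtheorem{Th}{Theorem}[subsection]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Ramond Twisted Representations of $W$-Algebras]
{Ramond Twisted Representations of $W$-Algebras:\\
A Short Proof of Arakawa's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a nilpotent element with a good even grading, Arakawa proved that
the BRST reduction of the affine parabolic category $\OO$ is
concentrated in degree zero, and that it takes a simple module to zero
or to an almost irreducible Ramond twisted module over the $W$-algebra.
We give a short and elementary proof, valid at every level.
After a triangular change of generators, the BRST complex of an induced
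module is the tensor product of a symmetric algebra with the
Chevalley--Eilenberg complex of its top part, and that of a coinduced
module is the corresponding Hom complex.
The theorem then follows by induction on the energy.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sg$ be a complex reductive Lie algebra with affinization $\ag$,
and let $f\in\sg$ be a nilpotent element with a good even grading.
Quantum BRST reduction attaches to these data the affine $W$-algebra
$\Wg$, $k\in\C$ \cite{FF90,dBT94,KRW03}.
It also provides functors $\BRST_i$ from the parabolic category
$\OO_{0,k}$ of $\ag$ to the Ramond twisted representations of $\Wg$
\cite{FKW92,KW08,Ara08}.

The main theorem of Arakawa's paper \cite[Theorem 5.5.4]{Ara08} asserts
that $\BRST_i=0$ for $i\ne0$ and that $\BRST_0(L(\lambda))$ is zero or
almost irreducible, and it determines when the latter module is zero.
Here a representation $N=\bigoplus_{n\ge0}N_{d_0+n}$ with $N_{d_0}\ne0$
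is {\em almost irreducible} if $N_{d_0}$ generates $N$ and has nonzero
intersection with every nonzero graded submodule.
The purpose of this paper is to give a simpler proof of this theorem,
in the same generality (Theorem \ref{Th:Main}).

The proof in \cite{Ara08} follows the method of \cite{Ara05,Ara07}.
Its hardest part concerns the duals of generalized Verma modules.
These are treated by passing to a quotient complex and comparing two
mutually dual spectral sequences page by page.
Arbitrary modules are then reached through projective and injective
objects in truncated categories, together with a bound obtained from a
Hochschild--Serre spectral sequence.
For principal $f$, Dhillon and Raskin \cite{DR20} found another
approach. It rests on Raskin's affine Skryabin theorem \cite{Ras16},
and thus on loop group actions on derived categories.

Our proof computes the relevant complexes themselves.
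The BRST vertex algebra has a system of generators on which the
differential acts linearly: the generators of $\Wg$, and pairs
$a$, $Q_{(0)}a$.
Let $S^-$ and $S^+$ be the symmetric algebras on their negative and
positive modes.
For any $\sg$-module $E$, applying symmetrized products of these modes
gives chain maps
\begin{align*}
S^-\otimes\bar C(E)\longrightarrow C(\Ind E),\qquad
C(\Coind E)\longrightarrow\bigoplus_{n\ge0}\Hom(S^+_n,\bar C(E)),
\end{align*}
where $C$ is the BRST complex and $\bar C$ the Chevalley--Eilenberg
complex.
We show that both maps are bijective (Theorem \ref{Th:split}): with
respect to a filtration which is {\em finite} in each energy, they
differ from the Poincar\'e--Birkhoff--Witt (PBW) isomorphisms by terms
of lower order.
Coinduced modules are thereby as easy as induced ones.
A general module $M$ with top part $E$ admits maps
$\Ind E\to M\to\Coind E$ whose kernels and cokernels begin in higher
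energy, and an induction finishes the proof.
No spectral sequence occurs, and no projective or injective
$\ag$-module is needed.

Several ingredients are borrowed.
Placing a simple module between a standard and a costandard one is
Arakawa's strategy.
The generators of the BRST vertex algebra come from de Boer and Tjin
\cite{dBT94} and Kac and Wakimoto \cite{KW04}, and the latter also
computed the reduction of Verma modules.
Symmetrization is used to find the homology of an enveloping algebra in
\cite[Lemma 3.2]{KW04}, where the argument is credited to E.~Frenkel.
The cancellation of the paired generators is a form of the quartet
mechanism of Kugo and Ojima \cite{KO79}.
The result on $\sg$-modules that we need (Theorem \ref{Th:finite}) is
essentially due to Matumoto \cite{Mat90}; we include a proof.

From \cite{Ara08} we take only the definitions.
Apart from textbook algebra, the only facts used without proof are the
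operator product computations (a) and (b) quoted in
\S\ref{subsection:linear}.

\medskip
\noindent{\em Notation.}
We work over $\C$. Brackets, symmetric algebras and vertex algebras are
understood in the super sense, and $|a|$ is the parity of $a$.

\section{Preliminaries on Affine $W$-Algebras and the BRST Functor}

The definitions in \S\S\ref{subsection:setting}--\ref{subsection:functor}
are those of \cite[\S\S3--5]{Ara08}.

\subsection{The Setting}\label{subsection:setting}
Fix a nondegenerate invariant symmetric form $(~|~)$ on $\sg$ and a
good even grading $\sg=\bigoplus_{j\in\Z}\sg_j$ for $f$.
Thus $\sg_j$ is the $j$-eigenspace of $\ad x_0$ for a semisimple
element $x_0$, and
\begin{align}\label{eq:good}
f\in\sg_{-1},\qquad [f,\sg_{\le0}]=\sg_{<0}.
\end{align}
The centralizer $\sg^f$ is a graded subspace of $\sg_{\le0}$.
Put $\chi=(f|\,\cdot\,)$. The number $d_\chi=\dim\sg_{<0}$ is half the
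dimension of the coadjoint orbit of $\chi$.
Choose an $\mathfrak{sl}_2$-triple $(e,h_0,f)$ with $e\in\sg_1$ and
$h_0\in\sg_0$, a Cartan subalgebra $\sh$ containing $x_0$ and $h_0$, and
a Borel subalgebra between $\sh$ and $\sg_{\ge0}$.
Let $e_\alpha$ be root vectors with $(e_\alpha|e_{-\alpha})=1$.
{\em Sums over $\alpha$ or $\beta$ run over the roots of $\sg_{>0}$.}

Let $\OO_0(\sg)$ be the category of finitely generated $\sg$-modules
that are semisimple over $\sh$ and locally finite over $\sg_{\ge0}$.
It is closed under subquotients and under tensoring with
finite-dimensional weight modules.
The simple module $\bar L(\bar\lambda)$ of highest weight $\bar\lambda$
lies in it exactly when $\bar\lambda$ is dominant integral for $\sg_0$.
We write $\Dim$ for the Gelfand--Kirillov dimension.

Let $\ag=\sg[t,t^{-1}]\oplus\C K\oplus\C D$, and write
$a(n)=a\otimes t^n$.
All $\ag$-modules have level $k$, an arbitrary complex number.
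The eigenvalue of $-D$ is called the {\em energy}, and $M_d$ is the
subspace of energy $d$ in $M$.
Denote by $\PP_{d_0}$ the category of $\ag$-modules
$M=\bigoplus_{n\in\Z_{\ge0}}M_{d_0+n}$ such that every $M_d$ belongs to
$\OO_0(\sg)$. We allow $M_{d_0}=0$.

The category $\OO_{0,k}$ consists of the weight modules $M$ over $\ag$
with finite-dimensional weight spaces, with weights bounded above by a
finite set, and with every $M_d$ in $\OO_0(\sg)$.
Each of its objects is a finite direct sum of objects of various
$\PP_{d_0}$.
Its simple objects are the highest weight modules $L(\lambda)$ with
$\lambda\in P^+_{0,k}$, the set of weights of level $k$ whose
restriction $\bar\lambda$ to $\sh$ is dominant integral for $\sg_0$.

\subsection{The $W$-Algebra $\Wg$}
Consider odd elements $\psi_a(n)$, $n\in\Z$, linear in
$a\in\sg_{\ne0}=\sg_{<0}\oplus\sg_{>0}$, with
$[\psi_a(m),\psi_b(n)]=(a|b)\delta_{m+n,0}$.
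Their Fock space $\Fock$ is generated by a vector $\vac$ annihilated by
the $\psi_a(n)$ with $n>0$ and by the $\psi_a(0)$ with $a\in\sg_{>0}$.
We give $\vac$ weight and charge zero.
The operator $\psi_a(n)$ has the same weight under $\sh\oplus\C D$ as
$a(n)$, and has charge $-1$ for $a\in\sg_{>0}$ and $1$ for
$a\in\sg_{<0}$. Note that $\Fock_0=\bigwedge(\sg_{<0})$.

Let $V^k(\sg)$ be the universal affine vertex algebra.
The vertex algebra $\CC=V^k(\sg)\otimes\Fock$ is freely generated by the
superspace $\gen$ spanned by
\begin{gather*}
J_a=a(-1)\vac\quad(a\in\sg),\\
\psi_x=\psi_x(-1)\vac\quad(x\in\sg_{>0}),\qquad
\psi_z=\psi_z(0)\vac\quad(z\in\sg_{<0}).
\end{gather*}
Put $Q=Q^{\st}+\psi_f$, where
\begin{align*}
Q^{\st}=\sum_\alpha :J_{e_\alpha}\psi_{e_{-\alpha}}:
-\frac12\sum_{\alpha,\beta}
:\psi_{e_{-\alpha}}\psi_{e_{-\beta}}\psi_{[e_\alpha,e_\beta]}:.
\end{align*}
Then $\partial=Q_{(0)}$ is a differential of charge $1$, and by
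definition $\Wg=H^0(\CC,\partial)$.
The Hamiltonian $H=-D-\frac12h_0$ of $\CC$ commutes with $\partial$.
We write $\Delta_a\in\frac12\Z$ for its eigenvalue on an eigenvector
$a$. One has $\Delta_Q=1$.

\subsection{The BRST Functor}\label{subsection:functor}
A representation of $\CC$ or of $\Wg$ is {\em Ramond twisted} if it is
twisted by $e^{2\pi iH}$.
An $H$-eigenvector $a$ acts on it through the modes
$a_n=a_{(n+\Delta_a-1)}$, $n\in\Z$, and we extend $a\mapsto a_n$
linearly.
The Borcherds identity, which is part of the definition of a twisted
representation, gives
\begin{multline}\label{eq:Borcherds}
\sum_{i\ge0}\binom{\Delta_a-1}{i}(a_{(r+i)}b)_n\\
=\sum_{i\ge0}(-1)^i\binom ri
\bigl(a_{r-i}\,b_{n-r+i}-(-1)^{r+|a||b|}\,b_{n-i}\,a_i\bigr)
\end{multline}
for homogeneous $a,b$ and $n,r\in\Z$.
The case $a=Q$, $r=0$ reads
\begin{align}\label{eq:Q-commutator}
[Q_0,b_n]=(\partial b)_n .
\end{align}

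Fix an automorphism $\theta$ of $\sg$ that preserves $(~|~)$ and
satisfies $\theta(\sg_j)=\sg_{-j}$ for all $j$.\footnote{In
\cite[\S4.3]{Ara08} this role is given to a lift of the longest element
of the Weyl group. What the construction needs is that the grading be
reversed, which the Chevalley involution always does. Our proof applies
to every such $\theta$.}
Let $M$ be a $\ag$-module on which $D$ is diagonalizable, with energies
in finitely many sets $d_0+\Z_{\ge0}$.
Then $C(M)=M\otimes\Fock$ is a Ramond twisted representation of $\CC$,
with
\begin{align}\label{eq:modes}
(J_a)_n=(\theta a)(n)+\tfrac k2(h_0|a)\delta_{n,0},\qquad
(\psi_a)_n=\psi_{\theta a}(n).
\end{align}
The {\em degree} on $C(M)$ is the charge of the factor $\Fock$.
If $a\in\CC$ has charge $i$, then $a_n$ lowers the degree by $i$ and
the energy by $n$. One sets
\begin{align*}
\BRST_\bullet(M)=H_\bullet(C(M),Q_0).
\end{align*}
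By \eqref{eq:Q-commutator} this is a Ramond twisted representation of
$\Wg$, graded by the energy, on which the class of a cocycle $a$ acts
by the modes $a_n$.
The functor $C$ is exact, so a short exact sequence of modules gives a
long exact sequence of homology in each energy.

Suppose that the energies of $M$ lie in $d_0+\Z_{\ge0}$, and put
$E=M_{d_0}$. Then
\begin{align*}
C(M)_{d_0}=\bar C(E):=E\otimes\textstyle\bigwedge(\sg_{<0}).
\end{align*}
The factors in each term of $Q$ supercommute, so only their zero modes
contribute to the action of $Q_0$ on this space.
The result is the Chevalley--Eilenberg complex of $\sg_{<0}$, twisted
by the character $\chi_-=(\theta f|\,\cdot\,)$. Hence
\begin{align}\label{eq:top}
\BRST_\bullet(M)_{d_0}=\HL_\bullet(E)
:=H_\bullet(\sg_{<0},E\otimes\C_{\chi_-}).
\end{align}

\subsection{Symmetrization}
An even linear map $\rho$ from a superspace $X$ to an associative
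superalgebra $A$ extends to the symmetric algebra $S(X)$ by
\begin{align*}
\rho(\xi_1\cdots\xi_r)=\frac1{r!}\sum_{\sigma\in\mathfrak S_r}
\pm\,\rho(\xi_{\sigma(1)})\cdots\rho(\xi_{\sigma(r)}),
\end{align*}
with the Koszul signs. We use three standard facts.
\begin{itemize}
\item[(S1)] If $X$ is a Lie superalgebra, then symmetrization
$S(X)\to U(X)$ is bijective. This is the PBW theorem.
\item[(S2)] If $\rho$ intertwines a differential on $X$ with an odd
derivation of $A$, then so does its extension to $S(X)$.
This is the Leibniz rule.
\item[(S3)] If a complex $X$ is the direct sum of a subcomplex $Y$ and
an acyclic one, then $S(X)$ is the direct sum of $S(Y)$ and an acyclic
complex. This follows from the K\"unneth formula, since $S^r$ is a
direct summand of the $r$th tensor power.
\end{itemize}

\section{Generating Fields of the BRST Complex}

\subsection{The Order Filtration}
We grade $\gen$ by the {\em order} $w$, defined by
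\begin{align}\label{eq:order}
w(J_a)=1+2\max(0,-j),\qquad w(\psi_a)=-2j\qquad(a\in\sg_j).
\end{align}
Fix a basis $B$ of $\gen$ consisting of elements $J_a$ and $\psi_a$,
with $a$ a root vector or an element of $\sh$.
The space $\CC$ is spanned by the monomials
$v^1_{(n_1)}\cdots v^r_{(n_r)}\vac$ with $v^i\in B$ and $n_i<0$.
The order of such a monomial is $\sum_iw(v^i)$.
Let $F_q\CC$ be the span of the monomials of order at most $q$.

\subsection{Linearization of the Differential}\label{subsection:linear}
In this subsection $x\in\sg_{>0}$, $y\in\sg_{\le0}$ and $z\in\sg_{<0}$.
Define a differential $\delta$ on $\gen$ by
\begin{align*}
\delta\psi_x=J_x,\qquad\delta J_x=0,\qquad
\delta J_y=\psi_{[f,y]},\qquad\delta\psi_z=0.
\end{align*}
By \eqref{eq:good}, $\gen$ is the direct sum of
$\sg^f=\{J_u;\,u\in\sg^f\}$ and an acyclic complex.

Write $\partial=\partial_{\st}+\partial_\chi$, where
$\partial_{\st}=Q^{\st}_{(0)}$ and $\partial_\chi=(\psi_f)_{(0)}$.
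Say that $c\in\CC$ has {\em type} $(p,m)$ if $x_0c=-pc$ and $Dc=-mc$.
The operator $\partial_{\st}$ preserves the type, while $\partial_\chi$
changes it by $(1,-1)$.
Since $\partial^2=0$, they are anticommuting differentials. Put
\begin{align*}
\wJ_a=J_a+\sum_\alpha:\psi_{[a,e_\alpha]_{>0}}\psi_{e_{-\alpha}}:,
\end{align*}
where the subscript $>0$ denotes the projection to $\sg_{>0}$.
For $a\in\sg_j$, the vector $\wJ_a$ has type $(-j,1)$, and
\begin{align}\label{eq:hat}
\wJ_a-J_a\in F_{-2j}\CC\subset F_{w(J_a)-1}\CC.
\end{align}
The following are computations with operator products; see
\cite[(2.4)--(2.6) and the beginning of \S4]{KW04}.
(They are written there for simple $\sg$; in general $\CC$ is a tensor
product over the simple ideals and the center.)
\begin{itemize}
\item[(a)] One has $\partial\psi_x=\wJ_x+\chi(x)\vac$,
$\partial_\chi\wJ_y=\psi_{[f,y]}$ and $\partial_\chi\psi_z=0$.
\item[(b)] The vertex subalgebra $\CC_+$ generated by the $\wJ_y$ and
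the $\psi_z$ is stable under $\partial_{\st}$ and $\partial_\chi$.
The operators $(\wJ_y)_{(n)}$, $(\psi_z)_{(n)}$ with $n<0$ span a Lie
superalgebra, and $\CC_+$ is the free module on $\vac$ over its
enveloping algebra.
\end{itemize}

\begin{Pro}\label{Pro:linear}
There is a charge preserving linear map $\gen\to\CC$,
$v\mapsto\tilde v$, such that
\begin{align*}
\partial\tilde v=\widetilde{\delta v}\quad\text{and}\quad
\tilde v-v\in F_{w(v)-1}\CC\qquad\text{for all }v\in B.
\end{align*}
\end{Pro}

\begin{proof}
An element of $\CC_+$ is a combination of monomials containing no
$J_x$. If such a monomial has type $(p,m)$ and contains $r$ currents,
then its order is $2p+r$, and $r\le m$. Therefore
\begin{align}\label{eq:estimate}
\text{an element of $\CC_+$ of type $(p,m)$ lies in $F_{2p+m}\CC$.}
\end{align}

Choose a graded complement $\mathfrak c$ to $\sg^f$ in $\sg_{\le0}$, so
that $\ad f:\mathfrak c\to\sg_{<0}$ is bijective. Set
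\begin{align*}
\tilde\psi_x=\psi_x,\quad\tilde J_x=\partial\psi_x,\qquad
\tilde J_y=\wJ_y,\quad\tilde\psi_{[f,y]}=\partial\wJ_y
\qquad(y\in\mathfrak c).
\end{align*}
These elements satisfy the first condition by construction.
For $\tilde J_x$ and $\tilde J_y$ the second follows from (a) and
\eqref{eq:hat}.
If $y\in\mathfrak c\cap\sg_{-j}$, then $w(\psi_{[f,y]})=2j+2$, and
$\tilde\psi_{[f,y]}-\psi_{[f,y]}=\partial_{\st}\wJ_y$ lies in
$F_{2j+1}\CC$ by \eqref{eq:estimate}.

It remains to define a cocycle $\tilde J_u$ for
$u\in\sg^f\cap\sg_{-j}$. We follow \cite{dBT94,KW04}.
By (a), (b), (S1) and (S2), the complex $(\CC_+,\partial_\chi)$ is the
symmetric algebra of a direct sum of copies of the complex
$\ad f:\sg_{\le0}\to\sg_{<0}$.
By \eqref{eq:good} and (S3), its cohomology lies in charge $0$.
Starting from the $\partial_\chi$-cocycle $W^0=\wJ_u$, we can therefore
choose $W^i\in\CC_+$ of charge $0$ and type $(j-i,1+i)$ with
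\begin{align*}
\partial_\chi W^{i+1}=-\partial_{\st}W^i .
\end{align*}
Indeed, the right-hand side has charge $1$, and it is
$\partial_\chi$-closed because $\partial_\chi W^i$ is
$\partial_{\st}$-exact.
Only types with $p\ge0$ occur in $\CC_+$, so $W^i=0$ for $i>j$.
Thus $\tilde J_u=\sum_iW^i$ is a $\partial$-cocycle.
By \eqref{eq:estimate} we have $W^i\in F_{2j+1-i}\CC$, and with
\eqref{eq:hat} this gives $\tilde J_u-J_u\in F_{2j}\CC$.
\end{proof}

\section{The Vanishing and the Almost Irreducibility}

\subsection{The Lie Algebra Homology}
The next theorem is Matumoto's \cite{Mat90}, in the form given in
\cite[\S5.1]{Ara08}.
The proof below is a version of the familiar argument combining the
Kazhdan filtration with transversality, cf.\ \cite{Gin09,Los12}.

\begin{Th}\label{Th:finite}
Let $E\in\OO_0(\sg)$. Then $\HL_i(E)=0$ for $i\ne0$.
The space $\HL_0(E)$ is finite-dimensional, and it is nonzero if and
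only if $\Dim E=d_\chi$.
\end{Th}

\begin{proof}
Let $U=U(\sg_{<0})$, with its PBW filtration $U_p$, and let
$R=\gr U=S(\sg/\sg_{\ge0})=\C[\sg_{>0}]$.
The point $\eta=-\theta f\in\sg_1$ defines a character of both $U$ and
$R$, and $\HL_i(E)=\Tor^U_i(\C_\eta,E)$.

Choose a finite-dimensional $\sg_{\ge0}$-stable subspace $E^0$
generating $E$, and filter $E$ by the $\sg_{\ge0}$-stable subspaces
$U_pE^0$.
Then $\gr E$ is a finitely generated $R$-module. Its rank $r$ is
positive if and only if $\Dim E=\dim\sg_{>0}=d_\chi$.
For $a\in\sg_{\ge0}$, the operator $\exp a$ on $\gr E$ is semilinear
over the automorphism $\exp\ad a$ of $R$.
So the dense open subset of $\sg_{>0}$ on which $\gr E$ is locally free
is stable under the group generated by these automorphisms.
The orbit of $\eta$ is open, because $[\sg_{\ge0},\eta]=\sg_{>0}$ by
\eqref{eq:good}.
Hence $\gr E$ is locally free at $\eta$, and
$\Tor^R_\bullet(\C_\eta,\gr E)$ is $\C^r$, placed in degree $0$.

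The module $\gr E$ is bigraded, by the filtration index $p$ and the
eigenvalue $\omega$ of $x_0$.
Take a finite bigraded free resolution $R\otimes G_\bullet$ of it, with
$\dim G_\bullet<\infty$.
This is the associated graded complex of a filtered free resolution
$U\otimes G_\bullet$ of $E$: lift the images of the generators to
$x_0$-eigenvectors, give the kernel the induced filtration, and repeat.
In a bihomogeneous basis of $G_\bullet$, the coefficient $u\in U$ of
$g'$ in the differential of $g$ is a combination of products of root
vectors, of length at most $p(g)-p(g')$ and of $x_0$-weight
$\omega(g)-\omega(g')$.
The character $\eta$ kills such a product unless all its factors lie in
$\sg_{-1}$, and then its length is $\omega(g')-\omega(g)$.

Put $\kappa=p+\operatorname{Re}\omega$.
We conclude that $\eta(u)=0$ unless $\kappa(g')\le\kappa(g)$, and that
the value at $\eta$ of the symbol of $u$ in degree $p(g)-p(g')$ is
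$\eta(u)$ if $\kappa(g')=\kappa(g)$ and zero otherwise.
So $\kappa$ defines a finite filtration of the complex
$\C_\eta\otimes_U(U\otimes G_\bullet)$, with associated graded complex
$\C_\eta\otimes_R(R\otimes G_\bullet)$.
By the long exact sequences of this filtration, $\HL_\bullet(E)$ is
also $\C^r$, placed in degree $0$.
\end{proof}

\subsection{Induced and Coinduced Modules}
Fix $d_0\in\C$ and a $\sg$-module $E$. Let $K$ and $D$ act on $E$ by
$k$ and $-d_0$.
Put $\ag_\pm=\sg\otimes t^{\pm1}\C[t^{\pm1}]$.
Let $\Ind E$ be the $\ag$-module induced from $E$, with $\ag_+$ acting
on $E$ by zero.
Let $\Coind E$ be the sum of the $D$-eigenspaces in the $\ag$-module
coinduced from $E$, with $\ag_-$ acting on $E$ by zero.
As $\sg$-modules,
\begin{align*}
(\Ind E)_{d_0+n}=U(\ag_-)_n\otimes E,\qquad
(\Coind E)_{d_0+n}=\Hom(U(\ag_+)_n,E),
\end{align*}
where $U(\ag_\pm)_n$ is the finite-dimensional component of degree
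$\pm n$ in $t$.
The second identification sends $m$ to the map $u\mapsto um$.
If $E\in\OO_0(\sg)$, then both modules belong to $\PP_{d_0}$.

Consider the complexes
\begin{align*}
S^\pm=S(\gen\otimes t^{\pm1}\C[t^{\pm1}])\ \supset\
Z^\pm=S(\sg^f\otimes t^{\pm1}\C[t^{\pm1}]),
\end{align*}
with the differential induced by $\delta$.
The homological degree of $v\otimes t^m$ is minus the charge of $v$, so
$Z^\pm$ lies in degree $0$.
Let $S^\pm_n$ and $Z^\pm_n$ be the components of degree $\pm n$ in $t$.
They are finite-dimensional.
For $s\in S^\pm$, let $\tilde\rho(s)$ be the operator on $C(M)$
obtained by symmetrization from $v\otimes t^m\mapsto\tilde v_m$.

\begin{Th}\label{Th:split}
For every $\sg$-module $E$ and every $n\ge0$, the maps
\begin{align*}
\Phi&:S^-_n\otimes\bar C(E)\to C(\Ind E)_{d_0+n},
&\Phi(s\otimes c)&=\tilde\rho(s)c,\\
\Psi&:C(\Coind E)_{d_0+n}\to\Hom(S^+_n,\bar C(E)),
&\Psi(c)(s)&=(-1)^{|s||c|}\tilde\rho(s)c
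\end{align*}
are isomorphisms of complexes.
\end{Th}

We prove this in Section \ref{section:proof}.

\begin{Co}\label{Co:split}
For all $i\in\Z$ and $n\ge0$, the maps $\Phi$ and $\Psi$ induce
isomorphisms
\begin{gather*}
Z^-_n\otimes\HL_i(E)\isomap\BRST_i(\Ind E)_{d_0+n},\\
\BRST_i(\Coind E)_{d_0+n}\isomap\Hom(Z^+_n,\HL_i(E)).
\end{gather*}
The $\Wg$-module $\BRST_i(\Ind E)$ is generated by its part of energy
$d_0$, and every nonzero graded submodule of $\BRST_i(\Coind E)$ has a
nonzero part of energy $d_0$.
\end{Co}

\begin{proof}
By (S3), $S^\pm_n$ is the direct sum of $Z^\pm_n$ and an acyclic
complex. This gives the two isomorphisms.
For $s\in Z^\pm$, the operator $\tilde\rho(s)$ is a polynomial in the
modes of the cocycles $\tilde J_u$, $u\in\sg^f$, which represent
elements of $\Wg$.
So the last two assertions follow from the surjectivity of the first
map and the injectivity of the second.
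\end{proof}

\subsection{The Main Theorem}

\begin{Th}[Arakawa \cite{Ara08}]\label{Th:Main}
Let $k\in\C$ be arbitrary.
\begin{enumerate}
\item For $M\in\OO_{0,k}$ one has $\BRST_i(M)=0$ for all $i\ne0$, and
$\dim\BRST_0(M)_d<\infty$ for all $d$.
Thus $\BRST_0$ is an exact functor from $\OO_{0,k}$ to the category of
ordinary Ramond twisted representations of $\Wg$.
\item For $\lambda\in P^+_{0,k}$, the representation
$\BRST_0(L(\lambda))$ is zero or almost irreducible.
It is nonzero if and only if $\Dim\bar L(\bar\lambda)=d_\chi$.
\end{enumerate}
\end{Th}

\begin{proof}
Let $M\in\PP_{d_0}$ and $E=M_{d_0}$.
By Frobenius reciprocity there are homomorphisms
\begin{align*}
\Ind E\xrightarrow{\ \varphi\ }M\xrightarrow{\ \gamma\ }\Coind E
\end{align*}
that are the identity in energy $d_0$.
Their kernels and cokernels lie in $\PP_{d_0+1}$.

(i) It suffices to show, by induction on $n$, that for all $d_0$ and
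all $M\in\PP_{d_0}$ the space $\BRST_\bullet(M)_{d_0+n}$ is
finite-dimensional and concentrated in degree $0$.
For $n<0$ this space is zero.
Let $n\ge0$, and abbreviate $\HH_i(N)=\BRST_i(N)_{d_0+n}$.
The assertion holds for $\Ind E$ and $\Coind E$, by Corollary
\ref{Co:split} and Theorem \ref{Th:finite}.
It holds for the kernels and cokernels of $\varphi$ and $\gamma$ by the
induction hypothesis, since $d_0+n=(d_0+1)+(n-1)$.
The exact sequences
\begin{gather*}
\HH_i(\Ind E)\to\HH_i(\im\varphi)\to\HH_{i-1}(\ker\varphi),\\
\HH_i(\im\varphi)\to\HH_i(M)\to\HH_i(\coker\varphi)
\end{gather*}
show that $\HH_i(M)$ is finite-dimensional, and is zero unless
$i\in\{0,1\}$. The exact sequences
\begin{gather*}
\HH_{i+1}(\coker\gamma)\to\HH_i(\im\gamma)\to\HH_i(\Coind E),\\
\HH_i(\ker\gamma)\to\HH_i(M)\to\HH_i(\im\gamma)
\end{gather*}
show that it is zero unless $i\in\{-1,0\}$.
This completes the induction.
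In particular, $\BRST_0$ is exact on $\PP_{d_0}$ and on $\OO_{0,k}$.

(ii) Take $M=L(\lambda)$ and $d_0=-\langle\lambda,D\rangle$, so that
$E=\bar L(\bar\lambda)$.
Since $M$ is simple, $\varphi$ is surjective and $\gamma$ is injective.
By exactness we obtain
\begin{align*}
\BRST_0(\Ind E)\twoheadrightarrow\BRST_0(L(\lambda))
\hookrightarrow\BRST_0(\Coind E).
\end{align*}
In energy $d_0$ all three modules equal $\HL_0(E)$, by \eqref{eq:top}.
By Corollary \ref{Co:split}, this subspace generates
$\BRST_0(L(\lambda))$ and has nonzero intersection with each of its
nonzero graded submodules.
So $\BRST_0(L(\lambda))$ is zero if $\HL_0(E)=0$, and is almost
irreducible otherwise.
By Theorem \ref{Th:finite}, the second case occurs exactly when
$\Dim E=d_\chi$.
\end{proof}

\section{Proof of Theorem \ref{Th:split}}\label{section:proof}

By \eqref{eq:Q-commutator} and Proposition \ref{Pro:linear} we have
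$[Q_0,\tilde v_m]=(\widetilde{\delta v})_m$.
Hence (S2) gives $[Q_0,\tilde\rho(s)]=\tilde\rho(\delta s)$ for
$s\in S^\pm$.
This says that $\Phi$ and $\Psi$ are chain maps, the differential on
$\Hom$ being $\phi\mapsto Q_0\phi-(-1)^{|\phi|}\phi\delta$.
It remains to prove that they are bijective.
We write $\bar C=\bar C(E)$.

\subsection{Step 1}
Define $\rho(s)$ by symmetrization from $v\otimes t^m\mapsto v_m$, and
define $\Phi^0$ and $\Psi^0$ like $\Phi$ and $\Psi$, with $\rho$ in
place of $\tilde\rho$.

\begin{Lem}\label{Lem:PBW}
The maps $\Phi^0$ and $\Psi^0$ are bijective.
\end{Lem}

\begin{proof}
Regard $\gen\otimes t^{\pm1}\C[t^{\pm1}]$ as the direct sum of the Lie
algebra $\ag_\pm$ and an odd abelian Lie superalgebra.
Its enveloping algebra $A^\pm$ is the tensor product of $U(\ag_\pm)$
and an exterior algebra, and acts on $C(M)$ through \eqref{eq:modes}.
By (S1), the claim is that this action gives bijections
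\begin{align*}
A^-_n\otimes\bar C\to C(\Ind E)_{d_0+n},\qquad
C(\Coind E)_{d_0+n}\to\Hom(A^+_n,\bar C).
\end{align*}
This can be checked on the two tensor factors of $C(M)$ separately.
For $\Ind E$ and $\Coind E$ it is their description in the previous
section.
For $\Fock$ it holds because the negative modes generate $\Fock$ freely
from $\Fock_0$, and the positive modes act by contraction with respect
to a nondegenerate pairing.
\end{proof}

A {\em word} is an expression $u=v^1_{m_1}\cdots v^r_{m_r}$ with
$r\ge0$, $v^i\in B$ and $m_i\in\Z$. Its order is $w(u)=\sum_iw(v^i)$.
Monomials $s\in S^\pm$ in the elements $v\otimes t^m$, $v\in B$, have
an order $w(s)$ defined in the same way.

\begin{Lem}\label{Lem:reorder}
As an operator on $C(M)$, a word $u$ is a linear combination of
products $\rho(s^-)\,u'\rho(s^+)$, where $s^\pm\in S^\pm$ are
monomials, $u'$ is a word in zero modes, and
$w(s^-)+w(u')+w(s^+)\le w(u)$.
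\end{Lem}

\begin{proof}
The bracket $[(J_a)_m,(J_b)_l]$ is $(J_{[a,b]})_{m+l}$ plus a scalar,
and \eqref{eq:order} shows that both terms have order at most
$w(J_a)+w(J_b)$.
The bracket $[(\psi_a)_m,(\psi_b)_l]$ is a scalar, which vanishes
unless $w(\psi_a)+w(\psi_b)=0$. The mixed brackets are zero.
So permuting the letters of $u$ changes it, up to the Koszul sign, by
shorter words of order at most $w(u)$.
The lemma follows by induction on the length.
\end{proof}

\subsection{Step 2}
Let $\bar F_p\subset\bar C$ be the tensor product of $E$ with the sum
of the eigenspaces of $2x_0$ in $\bigwedge(\sg_{<0})$ for the
eigenvalues $\le p$. This filtration is finite, and
\begin{align}\label{eq:zero-modes}
v_0\bar F_p\subset\bar F_{p+w(v)}\qquad(v\in B).
\end{align}
Indeed, $(\psi_a)_0=\psi_{\theta a}(0)$ changes the eigenvalue by
$w(\psi_a)$, while $(J_a)_0$ preserves $\bar F_p$ and $w(J_a)>0$.
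With $s$ running over the monomials of $S^-_n$ or $S^+_n$, put
\begin{align*}
F_p(S^-_n\otimes\bar C)&=\sum_ss\otimes\bar F_{p-w(s)},\\
F_p\Hom(S^+_n,\bar C)&=\{\phi;\ \phi(s)\in\bar F_{p+w(s)}
\text{ for all }s\}.
\end{align*}
These two filtrations are finite, because $\dim S^\pm_n<\infty$.

Let $\pi:C(\Coind E)\to\bar C$ be the projection to energy $d_0$.
With $u$ running over all words, put
\begin{align*}
F_pC(\Ind E)&=\sum_uu\,\bar F_{p-w(u)},\\
F_pC(\Coind E)&=\{c;\ \pi(uc)\in\bar F_{p+w(u)}\text{ for all }u\}.
\end{align*}
These subspaces are graded by the energy, and in both cases the
definition gives
\begin{align}\label{eq:compatible}
v_mF_p\subset F_{p+w(v)}\qquad(v\in B,\ m\in\Z).
\end{align}

\begin{Lem}\label{Lem:strict}
The bijections $\Phi^0$ and $\Psi^0$ map $F_p$ onto $F_p$ for all $p$.
In particular, $F_p\cap\bar C=\bar F_p$ in both $C(\Ind E)$ and
$C(\Coind E)$.
\end{Lem}

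\begin{proof}
Expand each word $u$ as in Lemma \ref{Lem:reorder}.
We have $\rho(s^+)\bar C=0$ unless $s^+=1$, and $\pi\rho(s^-)=0$ unless
$s^-=1$. Zero modes commute with $\pi$ and satisfy
\eqref{eq:zero-modes}.
Conversely, $\rho(s)$ is a combination of words of order $w(s)$.
So $F_pC(\Ind E)$ is unchanged if, in its definition, $u$ runs only
over the $\rho(s)$ with $s$ a monomial in $S^-$.
Likewise $F_pC(\Coind E)$ is unchanged if $u$ runs only over the
$\rho(s)$ with $s$ a monomial in $S^+$.
This is the first assertion, and the second is its case $n=0$.
\end{proof}

\subsection{Step 3}
We extend \eqref{eq:compatible} from the generators to all of $\CC$.

\begin{Lem}\label{Lem:modes}
If $b\in F_q\CC$, then $b_mF_p\subset F_{p+q}$ for all $m$ and $p$, in
both $C(\Ind E)$ and $C(\Coind E)$.
\end{Lem}

\begin{proof}
Call $b\in\CC$ {\em $q$-bounded} if it satisfies the conclusion.
The vacuum is $0$-bounded.
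So it suffices to show that if $b$ is homogeneous and $q$-bounded, and
$v\in B$, then $v_{(r)}b$ is $(q+w(v))$-bounded for every $r\in\Z$.
For $r\gg0$ this vector is zero, and we use descending induction on
$r$. Take $a=v$ in \eqref{eq:Borcherds}.
The right-hand side is a finite sum on each vector, and it maps $F_p$
into $F_{p+q+w(v)}$ by \eqref{eq:compatible}.
The terms with $i>0$ on the left do so by the induction hypothesis.
Hence so does the remaining term, which is an arbitrary mode of
$v_{(r)}b$.
\end{proof}

By Proposition \ref{Pro:linear} and Lemma \ref{Lem:modes}, the operator
$\tilde v_m-v_m$ maps $F_p$ into $F_{p+w(v)-1}$.
Expanding the products, we find that
\begin{align*}
\bigl(\tilde\rho(s)-\rho(s)\bigr)F_p\subset F_{p+w(s)-1}
\end{align*}
for every monomial $s\in S^\pm$.
Since $F_p\cap\bar C=\bar F_p$, it follows that $\Phi-\Phi^0$ and
$\Psi-\Psi^0$ map $F_p$ into $F_{p-1}$.
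By Lemma \ref{Lem:strict}, the operators
\begin{align*}
(\Phi^0)^{-1}\Phi-1\ \text{ on }S^-_n\otimes\bar C,\qquad
\Psi(\Psi^0)^{-1}-1\ \text{ on }\Hom(S^+_n,\bar C)
\end{align*}
strictly lower a finite filtration, so they are nilpotent.
Hence $\Phi$ and $\Psi$ are bijective, and Theorem \ref{Th:split} is
proved. \qed

\begin{Rem}
The truncation $\max(0,-j)$ in \eqref{eq:order} is what removes all
questions of convergence.
It gives every current a positive order, so that the whole of $E$ can
be placed in a single step of the filtration.
For the same reason, Theorem \ref{Th:split} needs no hypothesis on $E$.
\end{Rem}

\begin{thebibliography}{KRW03}

\bibitem[Ara05]{Ara05}
T.~Arakawa.
Representation theory of superconformal algebras and the
Kac--Roan--Wakimoto conjecture.
{\em Duke Math. J.}, 130:435--478, 2005.

\bibitem[Ara07]{Ara07}
T.~Arakawa.
Representation theory of $W$-algebras.
{\em Invent. Math.}, 169:219--320, 2007.

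\bibitem[Ara08]{Ara08}
T.~Arakawa.
Representation theory of $W$-algebras, II: Ramond twisted
representations. arXiv:0802.1564.

\bibitem[dBT94]{dBT94}
J.~de Boer and T.~Tjin.
The relation between quantum $W$ algebras and Lie algebras.
{\em Comm. Math. Phys.}, 160:317--332, 1994.

\bibitem[DR20]{DR20}
G.~Dhillon and S.~Raskin.
Localization for affine $W$-algebras. arXiv:2010.11434.

\bibitem[FF90]{FF90}
B.~Feigin and E.~Frenkel.
Quantization of the Drinfeld--Sokolov reduction.
{\em Phys. Lett. B}, 246:75--81, 1990.

\bibitem[FKW92]{FKW92}
E.~Frenkel, V.~Kac and M.~Wakimoto.
Characters and fusion rules for $W$-algebras via quantized
Drinfeld--Sokolov reduction.
{\em Comm. Math. Phys.}, 147:295--328, 1992.

\bibitem[Gin09]{Gin09}
V.~Ginzburg.
Harish-Chandra bimodules for quantized Slodowy slices.
{\em Represent. Theory}, 13:236--271, 2009.

\bibitem[KO79]{KO79}
T.~Kugo and I.~Ojima.
Local covariant operator formalism of non-abelian gauge theories and
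quark confinement problem.
{\em Prog. Theor. Phys. Suppl.}, 66:1--130, 1979.

\bibitem[KRW03]{KRW03}
V.~Kac, S.-S.~Roan and M.~Wakimoto.
Quantum reduction for affine superalgebras.
{\em Comm. Math. Phys.}, 241:307--342, 2003.

\bibitem[KW04]{KW04}
V.~Kac and M.~Wakimoto.
Quantum reduction and representation theory of superconformal algebras.
{\em Adv. Math.}, 185:400--458, 2004. arXiv:math-ph/0304011.

\bibitem[KW08]{KW08}
V.~Kac and M.~Wakimoto.
On rationality of $W$-algebras.
{\em Transform. Groups}, 13:671--713, 2008.

\bibitem[Los12]{Los12}
I.~Losev.
Dimensions of irreducible modules over $W$-algebras and Goldie ranks.
arXiv:1209.1083.

\bibitem[Mat90]{Mat90}
H.~Matumoto.
Whittaker modules associated with highest weight modules.
{\em Duke Math. J.}, 60:59--113, 1990.

\bibitem[Ras16]{Ras16}
S.~Raskin.
$W$-algebras and Whittaker categories. arXiv:1611.04937.

\end{thebibliography}

\end{document}
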